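\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Matousek}{Matou\v{s}ek}

\title{Simplex Range Searching in Logarithmic Time:\\ One Data Structure Instead of Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Zheng [SODA'23] proved that simplex range queries on $n$ points in any fixed dimension $d\ge2$ can be answered in logarithmic time with about $n^d$ space. Their proof builds three different data structures, for group, reporting, and semigroup queries. We give a short proof based on a single deterministic structure. With $O(n^d)$ space and preprocessing time, or slightly less, it answers:
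\begin{itemize}
\item semigroup queries, and hence group and counting queries, in $O(\log n)$ time. For semigroups, this also removes a polylogarithmic factor from their space bound;
\item reporting queries in $O(\log n+k)$ time, where $k$ is the number of points reported.
\end{itemize}
The idea is to regard the top and bottom of the query as the two ends of a segment in dual space, and to cut this segment at cell boundaries. The only external result needed is Chazelle's theorem on hierarchical cuttings.
\end{abstract}

\section{Introduction}

\paragraph{Simplex range searching.}
Let $P$ be a set of $n$ points in $\R^d$, where $d\ge2$ is a constant. In \emph{simplex range searching}, we preprocess $P$ so as to answer questions about $P\cap q$ for a query simplex~$q$. A \emph{counting} query asks for the size $k$ of this set, and a \emph{reporting} query asks for its elements. In a \emph{group} or \emph{semigroup} query, the points carry weights from a commutative group or semigroup, and the answer is the total weight of $P\cap q$. Agarwal~\cite{Agarwal17} surveys the long history of the problem.

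We are concerned with the fastest queries. By Chazelle's lower bound in the semigroup model~\cite{Chazelle89}, polylogarithmic query time requires $n^d/\polylog n$ space. Chazelle, Sharir, and Welzl~\cite{CSW92} obtained $O(\log n)$ query time with $O(n^{d+\eps})$ space, and \Matousek~\cite{Matousek93} obtained $O(\log^{d+1}n)$ query time with $O(n^d)$ space. For counting in the plane, Goswami, Das, and Nandy~\cite{GDN04} achieved $O(\log n)$ time and $O(n^2)$ space together.

Chan and Zheng~\cite{CZ23} reached logarithmic query time in every dimension. Their theorem has three parts, each with its own data structure. Group queries take $O(n^d)$ space, by an argument that uses subtraction. Reporting also takes $O(n^d)$ space, with a different order of levels and with the help of a halfspace reporting structure based on shallow cuttings~\cite{Matousek92report}. Semigroup queries take $O(n^d\polylog n)$ space and are the hardest case. There the proof first bounds the number of semigroup operations by balancing three different branching factors. It then speeds up point location by storing whole arrangements at the nodes, with pointers between their faces. It is natural to ask:
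\begin{quote}\em
Can the argument for groups be made to work without subtraction, so that it covers all three cases?
\end{quote}

We show that it can. Theorem~\ref{thm:main} answers semigroup queries in $O(\log n)$ time with $O(n^d)$ space and preprocessing time. Group and counting queries are special cases, and reporting follows in a few lines (Corollary~\ref{cor:report}). The complete proof is about as long as the group case of~\cite{CZ23} alone, and it needs none of the additional machinery of the other two cases. The refinement in~\cite{CZ23} to space slightly below $n^d$ also carries over, and now applies to semigroups too (Section~\ref{sec:less}). Table~\ref{tab:results} compares the bounds.\footnote{The paper~\cite{CZ23} also contains separate theorems on simplex stabbing and segment intersection with linear space; see Wang~\cite{Wang25} for later work on them. We do not treat those problems.}

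\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Problem & Space & Query time & Ref.\\\hline
semigroup & $n^{d+\eps}$ & $\log n$ & \cite{CSW92}\\
 & $n^d$ & $\log^{d+1}n$ & \cite{Matousek93}\\
 & $n^d\polylog n$ & $\log n$ & \cite{CZ23}\\
 & $n^d$ & $\log n$ & Theorem~\ref{thm:main}\\\hline
counting or group & $n^d$ & $\log n$ & \cite{CZ23}, Theorem~\ref{thm:main}\\\hline
reporting & $n^d$ & $\log n+k$ & \cite{CZ23}, Corollary~\ref{cor:report}\\\hline
\end{tabular}
\caption{Simplex range searching with polylogarithmic query time.}
\label{tab:results}
\end{table}

\paragraph{Techniques.}
We keep the outline of Chan and Zheng's solution for groups. They split the query into regions with a top, a bottom, and vertical sides. A vertical side has only $d-1$ degrees of freedom, so on $m$ points all of these sides can be handled by a standard multi-level structure of size $O(m^{d-1+\eps})$. Structures this small can be attached to the nodes of a $d$-dimensional cutting tree without increasing its $O(n^d)$ size. If a node of size $m$ has $m^{\Theta(\eps)}$ children, a choice that goes back at least to~\cite{Matousek92}, then the query costs along a path form a geometric series. The tree takes care of the top of the region. The bottom is the difficulty, and it is the reason for the three separate constructions.

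We treat the top and the bottom together. They dualize to two points, and an input point lies between them when its dual hyperplane meets the segment joining these points. This condition is additive: if we cut the segment into pieces, the answers for the pieces add up. The gain from cutting is the following.
\begin{quote}\em
When a segment is cut at cell boundaries, the new endpoints lie on hyperplanes that are known in advance. They have only $d-1$ degrees of freedom, and are no more expensive than vertical sides.
\end{quote}
So we follow the search paths of the two endpoints, and cut the segment wherever it leaves a cell on either path. Each internal node on the paths contributes one piece, and the query for that piece involves only $(d-1)$-dimensional conditions.

This step has familiar relatives. Decomposing an interval along two search paths is how one-dimensional range trees work~\cite{BCKO08}. In the plane, algorithms for counting segment intersections have long used the fact that chords of a cell can be compared through the positions of their endpoints on its boundary~\cite{Agarwal90,Chazelle93}. Our contribution is to apply such a decomposition to the dual of the query, where it takes the place of subtraction.

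\section{Simplex Range Searching}

We work on a real RAM in which a weight occupies one word and two weights are added in constant time. We adjoin an identity to the semigroup, to serve as the empty sum. Space never exceeds preprocessing time, so we bound only the latter. Inside $O(\cdot)$, logarithms are understood to be at least~$1$. Neither the input nor the query is assumed to be in general position.

\subsection{Preliminaries}\label{sec:prelim}

The material in this subsection is known. We prove all of it except Chazelle's theorem.

\paragraph{Duality.}
Identify an affine function $g(x)=c_0+c_1x_1+\cdots+c_dx_d$ with its coefficient vector in $\R^{d+1}$. For a fixed point $p$, the value $g(p)$ is linear in $g$. The \emph{dual space} is the $d$-flat $D=\{c_d=1\}$, and the \emph{dual} of $p$ is the hyperplane
\[ p^*=\{g\in D: g(p)=0\} \]
of $D$. Call $g$ \emph{vertical} if $c_d=0$. The difference of two members of $D$ is vertical. Dividing a nonzero vertical function by one of its nonzero coefficients puts it in one of the $(d-1)$-flats
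\[ V_i=\{c_d=0,\ c_i=1\},\qquad i=0,\ldots,d-1. \]

\paragraph{Cutting trees.}
A \emph{cell} in $\R^e$ is an open, possibly unbounded simplex, that is, a nonempty intersection of at most $e+1$ open halfspaces. A \emph{cutting tree} is a tree of cells with root $\R^e$, in which the children of an internal cell $\D$ are disjoint subsets of $\D$ whose closures cover the closure of $\D$. Given a list of hyperplanes, the \emph{conflict list} of $\D$ consists of those that meet $\D$.

\begin{lemma}[Chazelle~\cite{Chazelle93}; see also \cite{Matousek93}]\label{lem:chazelle}
For every fixed $e\ge2$ there are constants $C,\rho>1$ with the following property. Given $n$ hyperplanes in $\R^e$ and $1<r\le n$, one can deterministically compute, in $O(nr^{e-1})$ time, a cutting tree and its conflict lists such that every cell has at most $C$ children, all leaves have depth $\lceil\log_\rho r\rceil$, and there are $O(\rho^{ei})$ cells of depth $i$, each met by at most $n/\rho^i$ of the hyperplanes.\footnote{Since cells are open, degenerate and repeated hyperplanes are allowed, by the usual symbolic perturbation.}
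\end{lemma}

For $e=1$, splitting at medians gives such a tree in $O(n\log n)$ time, with $C=\rho=2$. As in~\cite{CZ23}, we use only a sparse set of the levels.

\begin{lemma}\label{lem:tree}
Fix $e\ge1$ and $\eps>0$. Given $n\ge2$ hyperplanes in $\R^e$, one can compute in $O(n^e+n\log n)$ time a cutting tree, its conflict lists, and for each cell $\D$ an upper bound $m_\D\ge1$ on the size of its conflict list, such that:
\begin{enumerate}[\rm(a)]
\item each cell $\D$ has $O(m_\D^\eps)$ children, and $m_\D=1$ if $\D$ is a leaf;
\item along any root-to-leaf path, $\sum_\D(1+\log m_\D)=O(\log n)$;
\item over the whole tree, $\sum_\D m_\D^\alpha=O(n^{\max\{e,\alpha\}})$ for any fixed positive $\alpha\ne e$.
\end{enumerate}
For any point $x$, one can find in $O(\log n)$ time a \emph{search path} of $x$, meaning a root-to-leaf path of cells whose closures contain $x$.
\end{lemma}
\begin{proof}
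Apply Lemma~\ref{lem:chazelle} with $r=n$, and let $L=\lceil\log_\rho n\rceil$. For a cell of height $h$, that is, of depth $L-h$, set $m_\D=\rho^h$. Choose $0<\delta<1$ with $C^\delta\le\rho^\eps$. Keep only the cells of heights $h_0=L$ and $h_{j+1}=\lfloor(1-\delta)h_j\rfloor$, stopping at height $0$.

A kept cell of height $h$ now has at most $C^{\delta h+1}\le Cm_\D^\eps$ children, which gives (a). There are at most $L+1$ kept heights and their sum is at most $L/\delta$, which gives (b). For (c), the sum is bounded by a constant times the geometric series $\sum_{h=0}^L\rho^{e(L-h)+\alpha h}$, and $\rho^L=O(n)$. Search paths are found by descending the original tree, which has constant degree.
\end{proof}

\paragraph{Sign queries.}
The next lemma is the usual multi-level structure~\cite{CSW92,Matousek93}, applied in $d-1$ dimensions. Let $F_1,\ldots,F_t$ be $(d-1)$-flats in the space $\R^{d+1}$ of affine functions, given at preprocessing time. A \emph{sign query} for $(F_1,\ldots,F_t)$ specifies functions $g_j\in F_j$ and signs $\sigma_j\in\{-,0,+\}$. It asks for the total weight of the input points $p$ with $\sgn g_j(p)=\sigma_j$ for all $j$.

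\begin{lemma}\label{lem:sign}
For any fixed $t\ge0$ and $\alpha>d-1$, sign queries for $(F_1,\ldots,F_t)$ on $n$ weighted points can be answered in $O(\log n)$ time after $O(n^\alpha)$ preprocessing time. The constants do not depend on the flats.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$, store the total weight; the case $n\le1$ is also trivial. Otherwise, associate with each input point $p$ the hyperplane $\{g\in F_t:g(p)=0\}$ of $F_t$, or an arbitrary hyperplane if $g(p)$ is constant on $F_t$. Choose $\eps>0$ with $\alpha-\eps>d-1$, and apply Lemma~\ref{lem:tree} to these hyperplanes, with $e=d-1$. Let $P_\D$ be the set of points whose hyperplanes meet $\D$. If $p\notin P_\D$, then $g\mapsto g(p)$ is nonnegative throughout the closure of $\D$, or nonpositive throughout it. Its sign is therefore constant on each relatively open face of this closure, where $\D$ itself counts as a face.

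For each cell $\D$, each child $\D'$, each of the $O(1)$ faces $\tau$ of $\D'$, and each sign $\sigma$, collect the points of $P_\D\setminus P_{\D'}$ that have sign $\sigma$ on $\tau$. Preprocess them inductively for $(F_1,\ldots,F_{t-1})$, with exponent $\alpha-\eps$. By (a), the work at $\D$ is $O(m_\D^\eps\cdot m_\D^{\alpha-\eps})$. By (c), the total is $O(n^\alpha)$.

To answer a query, take a search path of $g_t$. The sets $P_\D\setminus P_{\D'}$ for consecutive cells $\D,\D'$ on the path, together with the set at the leaf, partition the input. For each such pair, query the structure for the sign $\sigma_t$ and the face of $\D'$ containing $g_t$, in $O(\log m_\D)$ time. Test the point at the leaf directly, if there is one, and add up the results. By (b), this takes $O(\log n)$ time.
\end{proof}

\subsection{Semigroup simplex range searching}\label{sec:main}

We first decompose the query vertically, as in~\cite{CZ23}, and describe each part by a dual segment. From now on, let $t=(d+1)^2$.

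\begin{definition}
A \emph{prism} is a subset of $\R^d$ obtained by prescribing the signs of at most $t$ vertical functions.
\end{definition}

We may assume that there are exactly $t$ functions and that each lies in some $V_i$. Indeed, a condition on the zero function either is vacuous or makes the prism empty. The other functions can be rescaled, reversing the prescribed sign when necessary, and the list can be padded with the condition $\sgn 1=+$.

\begin{observation}\label{obs:segment}
Given a closed simplex $q$, one can compute in constant time $O(1)$ disjoint prisms that cover $q$, and for each prism $\Pi$ a closed segment $s\subset D$ (possibly a single point), such that for all $p\in\Pi$,
\[ |p^*\cap s|=\begin{cases}1&\text{if }p\in q,\\ 0&\text{otherwise.}\end{cases} \]
\end{observation}
\begin{proof}
After scaling, the $d+1$ inequalities defining $q$ take the forms $a(p)\le0$ for $a\in A$, $b(p)\ge0$ for $b\in B$, and $v(p)\ge0$ for some vertical functions $v$. Here $A,B\subset D$, and both are nonempty because $q$ is bounded. Choose an ordering of $A\cup B$, with ties allowed, and a sign $0$ or $+$ for each $v$. Let $\Pi$ be the set of points $p$ at which the functions of $A\cup B$ have values in this order and each $v$ has its chosen sign. Since differences of members of $D$ are vertical, $\Pi$ is a prism. The $O(1)$ choices give disjoint prisms that cover $q$.

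Let $a$ be a largest member of $A$ and $b$ a smallest member of $B$ in the chosen ordering. A point $p\in\Pi$ lies in $q$ if and only if $a(p)\le0\le b(p)$. If $a$ comes after $b$, then $\Pi$ misses $q$ and we discard it. If they are tied, take $s=\{a\}$. If $a$ comes before $b$, let $s$ be the segment from $a$ to $b$. As $g$ moves along this segment, $g(p)$ increases strictly from $a(p)$ to $b(p)$, so it vanishes once if $p\in q$ and never otherwise.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in $\R^d$, for a fixed $d\ge2$, with weights from a commutative semigroup. There is a deterministic data structure with $O(n^d)$ space and preprocessing time that returns the total weight in any query simplex in $O(\log n)$ time.
\end{theorem}
\begin{proof}
\emph{The data structure.}
Apply Lemma~\ref{lem:tree} to the dual hyperplanes in $D$, with $e=d$ and $\eps=1/6$. Let $P_\D$ be the set of points $p\in P$ for which $p^*$ meets $\D$. The \emph{walls} of an internal cell $\D$ are the hyperplanes of $D$ that bound $\D$ or one of its children. Each wall is a $(d-1)$-flat, and by (a) there are $O(m_\D^\eps)$ of them.

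For each internal cell $\D$, each pair $W,W'$ of its walls (possibly equal), and each of the $O(1)$ choices of $i_1,\ldots,i_t\in\{0,\ldots,d-1\}$, preprocess $P_\D$ for sign queries for
\[ (W,\,W',\,V_{i_1},\ldots,V_{i_t}). \]
Use Lemma~\ref{lem:sign} with exponent $d-1+\eps$, and keep the structures in a table at $\D$. By (c), the total preprocessing time is
\begin{equation}\label{eq:space}
O(n^d)+\sum_\D O\big(m_\D^{2\eps}\cdot m_\D^{d-1+\eps}\big)\;=\;O(n^d)+\sum_\D O\big(m_\D^{d-1/2}\big)\;=\;O(n^d).
\end{equation}

\emph{Cutting the segment.}
It suffices to handle one pair $(\Pi,s)$ from Observation~\ref{obs:segment}. Find a search path for each endpoint of $s$. Call a cell \emph{active} if it contains an endpoint of $s$. The root is active, and so is every ancestor of an active cell. Since the cells on one level are open and disjoint, all active cells lie on the two search paths.

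Assign each point of $s$ to the deepest active cell containing it. This partitions $s$ into the \emph{pieces}
\[ s_\D=(s\cap\D)\setminus\bigcup\{\D':\D'\text{ is an active child of }\D\},\qquad \D\text{ active}. \]
If $p\in P\cap\Pi$ lies in $q$, then $p^*$ meets exactly one piece, and otherwise it meets none. Moreover, if $p^*$ meets $s_\D$, then $p\in P_\D$. Hence $P\cap\Pi\cap q$ is the disjoint union, over the active cells, of the sets
\[ X_\D=\{p\in P_\D\cap\Pi: p^*\text{ meets }s_\D\}. \]
By (b), it remains to compute the weight of each $X_\D$ in $O(\log m_\D)$ time.

\emph{Handling one piece.}
By convexity, $s\cap\D$ is an interval of $s$, and each active child meets $s$ in a prefix or a suffix. So $s_\D$ is an interval, which we can compute in constant time. Skip it if it is empty. If $\D$ is a leaf, scan $P_\D$. Otherwise, let $u$ and $u'$ be the endpoints of $s_\D$. They may coincide, and they need not belong to $s_\D$.

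We claim that $u$ lies on a wall of $\D$. This is clear if $u$ is on the boundary of $\D$ or of an active child. If it is on none of these boundaries, then $s_\D$ agrees with $s$ near $u$. In that case $u$ is an endpoint of $s$ that lies in $\D$ but in none of its children, so it is on the boundary of the next cell of its search path. This proves the claim. It also shows that a wall $W$ through $u$ can be found in constant time, by inspecting $\D$ and its children on the two paths. In the same way we find a wall $W'$ through $u'$.

Whether $p^*$ meets $s_\D$ depends only on the signs of $u(p)$ and $u'(p)$. It does if the signs are opposite or both zero, and it does not if they are equal and nonzero. If exactly one is zero, it does precisely when the corresponding endpoint belongs to $s_\D$. Membership in $\Pi$ prescribes the signs of $t$ further functions, lying in some flats $V_{i_1},\ldots,V_{i_t}$. The weight of $X_\D$ is thus the sum of at most nine sign queries on $P_\D$ for $(W,W',V_{i_1},\ldots,V_{i_t})$, one for each accepted pair of signs. Each takes $O(\log m_\D)$ time.
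\end{proof}

Group queries are a special case of the theorem, and unit weights give counting.

\subsection{Simplex range reporting}\label{sec:report}

Since the structure never subtracts, it can report by the folklore device of recording its additions.

\begin{corollary}\label{cor:report}
With $O(n^d)$ space and preprocessing time, the $k$ points of $P$ in a query simplex can be reported in $O(\log n+k)$ time.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the semigroup of multisets of points under addition, giving $p$ the weight $\{p\}$. Represent the empty multiset by a null pointer, and any other multiset by a pointer to a binary tree with its elements at the leaves. Subtrees may be shared. To add two nonempty multisets, create a node pointing to both trees; if one summand is empty, return the other. Each addition takes constant time and space, so the bounds of the theorem hold. A query returns a tree whose leaves are the $k$ points of $P\cap q$, each occurring once. Every internal node has two children, so traversing the tree takes $O(k)$ time.
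\end{proof}

\subsection{Reducing space below $n^d$}\label{sec:less}

The sum in \eqref{eq:space} is dominated by the lowest levels of the tree, so stopping early saves space.

\begin{corollary}\label{cor:less}
Theorem~\ref{thm:main} and Corollary~\ref{cor:report} hold with $O(n^d/\sqrt{\log n})$ space and preprocessing time.
\end{corollary}
\begin{proof}
In the notation of Lemma~\ref{lem:tree}, let $M=\rho^\ell$ for an integer $1\le\ell<L$. Build the cutting tree in $D$ only down to depth $L-\ell$, which takes $O(n^d/M^{d-1})$ time. Keep the same numbering of heights, and use $h_{j+1}=\max\{\ell,\lfloor(1-\delta)h_j\rfloor\}$. The bound on the number of children and property (b) still hold. There are now $O((n/M)^d)$ leaves, each with at most $M$ points, and the sum in \eqref{eq:space} becomes
\[ O\Big(\sum_{h>\ell}\rho^{d(L-h)}\rho^{(d-1/2)h}\Big)=O\big(n^d/\sqrt M\big). \]
A query scans $O(1)$ leaves, and so takes $O(\log n+M)$ time. Choose $M=\Theta(\log n)$.
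\end{proof}

\paragraph{Remark.}
Chan and Zheng~\cite{CZ23} note that their structure for groups shrinks further if a known trade-off is used at the leaves. The same applies here. \Matousek's structure~\cite{Matousek93} on $M$ points has $O(\mu)$ space and $O((M/\mu^{1/d})\log^{d+1}M)$ query time (plus $O(k)$ for reporting), for any $M\le\mu\le M^d$. The range defining $X_\D$ at a leaf is a bounded polyhedral set of constant complexity, so $O(1)$ simplex queries can replace the scan. Taking $M=\Theta(\log^{2d}n)$ and $\mu=((M\log^{d+1}M)/\log n)^d$ keeps the query time logarithmic. The space becomes $O((n/\log n)^d(\log\log n)^{O(1)})$, now for semigroups as well.

\end{document}
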